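\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Surface Energy of Jellium in Kohn--Sham Theory\\ at Metallic Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kohn--Sham ground state energy of a large piece of jellium, in the
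local density approximation, equals the energy of the homogeneous electron gas plus a
constant times the surface area, up to lower order. The domain is Lipschitz, and no
symmetry is imposed on the electrons. The result holds whenever the homogeneous gas is
strictly stable. We show that this is the case throughout the metallic range
$r_s\le 6$ for the functional used by Lang and Kohn.
\end{abstract}

\section{Introduction}

We determine the first two terms in the large-volume expansion of the minimum of the
Kohn--Sham functional \cite{KS} of jellium,
\begin{equation}\label{functional}
\cE_A(\gamma):=\Tr(-\Delta\gamma)
+\iint\frac{(\rho_\gamma-n_A)(x)\,(\rho_\gamma-n_A)(y)}{|x-y|}\,dx\,dy
+\int_{\R^3}F(\rho_\gamma)\,dx .
\end{equation}
Here $A\subset\R^3$ is open and bounded, and $n_A:=\rho_0 1_A$ is a positive background
of density $\rho_0>0$. The variable $\gamma$ is an operator on $L^2(\R^3;\mathbb{C}^2)$
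with density $\rho_\gamma$. We call it \emph{admissible} if
\begin{equation}\label{admissible}
0\le\gamma\le1,\qquad \Tr(-\Delta\gamma)<\infty,\qquad \Tr\gamma=\rho_0|A| ,
\end{equation}
and we write $I(A)$ for the infimum of $\cE_A$ over admissible $\gamma$. The function
$F$ is the exchange-correlation energy density. We use Rydberg units and the
Wigner--Seitz radius $r_s:=(3/(4\pi\rho_0))^{1/3}$. The model cases are $F=F_{\rm x}$
and $F=F_{\rm x}+F_{\rm c}$, where
\begin{equation}\label{examples}
F_{\rm x}(\rho):=-\frac32\Big(\frac3\pi\Big)^{1/3}\rho^{4/3},\qquad
F_{\rm c}(\rho):=-\frac{0.88\,\rho}{(3/(4\pi\rho))^{1/3}+7.8}
\end{equation}
are Dirac's exchange and Wigner's correlation energies.

The homogeneous gas of density $\rho_0$ has Fermi momentum $k_F:=(3\pi^2\rho_0)^{1/3}$
and energy per unit volume $e:=\kappa\rho_0+F(\rho_0)$, where $\kappa:=\frac35k_F^2$.
The theory of metal surfaces and clusters rests on the expectation that
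\begin{equation}\label{expansion}
I(L\Omega)=e\,|\Omega|\,L^3+\sigma\,\cH^2(\partial\Omega)\,L^2+o(L^2)
\qquad\text{as }L\to\infty,
\end{equation}
with a \emph{surface energy} $\sigma$ that does not depend on $\Omega$. In 1970, Lang and
Kohn \cite{LK} took $F=F_{\rm x}+F_{\rm c}$ and $2\le r_s\le6$, the range of the simple
metals, and computed a surface energy from a numerical solution of the Kohn--Sham
equations in a half-space. They assumed that the electrons are homogeneous in the
bulk and invariant under translations along the surface. The jellium surface energy
has since become a standard test for density functionals \cite{CPDGP}, and expansions
such as \eqref{expansion} have been checked numerically on spheres in semiclassical
models \cite{SSB}.

To our knowledge, \eqref{expansion} has not been proved at any density. The existence
of a volume term is known for many-body jellium (Lieb and Narnhofer \cite{LN}) and for
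crystals in the reduced Hartree--Fock model $F=0$ (Catto, Le Bris, and Lions
\cite{CLL}). The closest results on surfaces concern planar systems and convex
energies. Blanc and Le Bris \cite{BL} treated thin films in Thomas--Fermi type models.
Canc\`es, Cao, and Stoltz \cite{CCS} treated planar defects of jellium, and Gontier,
Lahbabi, and Maichine \cite{GLM} homogeneous slabs, in the reduced Hartree--Fock model.
The survey \cite[Section 2.3]{GLO} names both surfaces and the Dirac term as lying
beyond the general theory of the thermodynamic limit, already for orbital-free models.

Since \eqref{functional} is not convex, even the first term in \eqref{expansion} needs
a proof: the electrons might prefer a density wave or a crystal. In Hartree--Fock
theory the homogeneous gas is unstable at every density \cite{O}, and a strong Dirac
term breaks the symmetry of periodic orbital-free models \cite{R}. For $0<a\le1$, let
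$\cE^a_A$, $I^a$, and $e^a:=a\kappa\rho_0+F(\rho_0)$ be the quantities obtained by
multiplying the kinetic energy by $a$. We say that the homogeneous gas is
\emph{strictly stable} if
\begin{equation}\label{stable}
\liminf_{L\to\infty}L^{-3}I^a\big((0,L)^3\big)\ge e^a\qquad\text{for some }a\in(0,1).
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm main}
Let $\Omega\subset\R^3$ be an open, bounded set with Lipschitz boundary. Assume that $F$
satisfies \eqref{F} and that \eqref{stable} holds. Then \eqref{expansion} is valid,
with a constant $\sigma=\sigma_0+\sigma_1\in\R$ that depends only on $\rho_0$ and $F$
and is given by \eqref{sigma0} and \eqref{sigma1}.

Moreover, if $\gamma_L$ is admissible and $\cE_{L\Omega}(\gamma_L)\le I(L\Omega)+O(L^2)$,
then the Coulomb term in \eqref{functional} is $O(L^2)$, and
\[
\int_{\R^3}\big(\rho_{\gamma_L}^{1/3}-n_{L\Omega}^{1/3}\big)
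\big(\rho_{\gamma_L}-n_{L\Omega}\big)\,dx=O(L^2).
\]
\end{theorem}

The second theorem verifies the hypothesis. Put $X(s):=s^{4/3}-1-\frac43(s-1)$, and let
$\lambda$ be the least nonnegative number such that
\begin{equation}\label{lambda}
F(s\rho_0)-F(\rho_0)-F'(\rho_0)\rho_0(s-1)\ge-\lambda\rho_0X(s)
\qquad\text{for all }s\ge0 .
\end{equation}

\begin{theorem}\label{thm metals}
Assume that $F$ satisfies \eqref{F} and that
\begin{equation}\label{criterion}
\lambda^2r_s^3<36/5 .
\end{equation}
Then \eqref{stable} holds, and hence so does \eqref{expansion}. Condition
\eqref{criterion} is satisfied for $F=F_{\rm x}+F_{\rm c}$ when $r_s\le6$, for
$F=F_{\rm x}$ when $r_s\le8.5$, and for every $F$ as in \eqref{F} when $r_s$ is small.
\end{theorem}

\begin{remark}
For $F=F_{\rm x}$, a dilation turns $\cE^a$ at $r_s$ into a multiple of $\cE$ at $r_s/a$.
Let $r_c$ be the supremum of the values of $r_s$ at which $e$ is the true bulk energy.
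Then \eqref{stable} holds exactly when $r_s<r_c$, while \eqref{expansion} is false for
the cube when $r_s>r_c$. So in this case Theorem \ref{thm main} covers the whole
homogeneous phase except its endpoint.
\end{remark}

\begin{remark}
The formula for $\sigma$ allows arbitrary three-dimensional boundary layers. We do not
prove that an optimal layer is invariant along the surface, and so we do not identify
$\sigma$ with the number computed from the planar ansatz of \cite{LK}. Note also that
$F$ depends only on the total density and that fractional occupation numbers are
allowed.
\end{remark}

Theorem \ref{thm metals} rests on a positive-density version of the Hoffmann-Ostenhof
inequality \cite{HO}, which appears to be new. The kinetic energy of a perturbation of
the Fermi sea, counted from the Fermi level, is at least
\[
\frac13\int_{\R^3}\Big|\nabla\sqrt{\rho+\tfrac45\rho_0}\,\Big|^2dx .
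\]
Part of its proof adapts the Hilbert--Schmidt estimate of Frank, Lewin, Lieb, and
Seiringer \cite{FLLS1,FLLS2}. Their positive-density Lieb--Thirring inequality, with the
constant $0.1279$ of \cite{FLLS1}, gives stability for $F_{\rm x}$ only up to
$r_s\approx0.6$. The gradient inequality reaches metallic densities because it can be
paired with the Coulomb energy.

For Theorem \ref{thm main}, we show that the excess energy concentrates in a boundary
layer, and we compare this layer piece by piece with a half-space problem. No duality
is available, and $\sigma$ can be negative according to \cite{LK}. We use the
multiscale partition of unity of Solovej and Spitzer \cite{SS}, and De Giorgi's device
of cutting along a shell of small energy (see \cite{DM}). Each cut creates a spurious
charge. As in the screening constructions for classical Coulomb systems \cite{ACO,AS},
we work with the electric field and remove this charge locally. Here this is done by
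mixing the state with a small fraction of a half-filled Fermi sea.

Section \ref{sec prelim} contains the hypotheses and the class of trial states. Section
\ref{sec stability} is devoted to the gradient inequality and to stability, Section
\ref{sec half} to the half-space problem, and Section \ref{sec minimizers} to estimates
for almost minimizers. The two theorems are proved in Section \ref{sec limit}.

\section{Preliminaries}\label{sec prelim}

Our hypothesis on $F$ is that, for some $\Lambda>0$,
\begin{equation}\label{F}
F\in C^1([0,\infty))\cap C^2((0,\infty)),\quad F(0)=F'(0)=0,\quad
|F''(\rho)|\le\tfrac49\Lambda\rho^{-2/3}.
\end{equation}
Both functions in \eqref{examples} satisfy it. The letters $C$ and $c$ denote positive
constants that depend only on $\rho_0$, $F$, $\Omega$, and the kinetic coefficients. We
omit the superscript $a$ when $a=1$. Define
\[
S(\rho,\rho'):=(\rho^{1/3}-\rho'^{1/3})(\rho-\rho'),\qquad
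\Psi(\rho):=\rho^{5/3}-\rho_0^{5/3}-\tfrac53\rho_0^{2/3}(\rho-\rho_0).
\]
By \eqref{F}, $|F(\rho)|\le\Lambda\rho^{4/3}$, and $F+\Lambda\rho^{4/3}$ is convex. This
gives $\lambda\le\Lambda\rho_0^{1/3}$ and, for $0\le\theta\le1$,
\begin{equation}\label{jensen}
F(\theta\rho+(1-\theta)\rho')\le\theta F(\rho)+(1-\theta)F(\rho')
+C\theta(1-\theta)S(\rho,\rho').
\end{equation}
We will also use the elementary bounds, valid for $\rho\ge0$ and $0\le\rho'\le\rho_0$,
\begin{gather}
S(\rho,\rho_0)+|F(\rho)-F(\rho_0)-F'(\rho_0)(\rho-\rho_0)|\le C\Psi(\rho),\label{SPsi}\\
\rho+\rho^{4/3}\le C(1+S(\rho,\rho')),\qquad S(\rho,\rho')\le C(1+\rho^{4/3}).\label{Srho}
\end{gather}

Write $K(\gamma):=\Tr(-\Delta\gamma)$. The Lieb--Thirring inequality \cite{LT} states that
\begin{equation}\label{LT}
K(\gamma)\ge c\int\rho_\gamma^{5/3}\qquad\text{if }0\le\gamma\le1 .
\end{equation}
If $\varphi_y$ are uniformly Lipschitz functions with $\int\varphi_y^2\,d\mu(y)\equiv1$,
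the IMS formula is
\begin{equation}\label{IMS}
\int K(\varphi_y\gamma\varphi_y)\,d\mu(y)
=K(\gamma)+\int\rho_\gamma\int|\nabla\varphi_y|^2\,d\mu(y)\,dx .
\end{equation}
The Coulomb term in \eqref{functional} is the minimum of $4\pi\int|E|^2$ over all
$E\in L^2(\R^3;\R^3)$ with $\dv E=\rho_\gamma-n_A$. We call the minimizer the
\emph{field} of $\gamma$.

The Fermi sea is the projection $\Pi:=1(-\Delta\le k_F^2)$. If $u$ is real, Lipschitz,
and compactly supported, then $u\Pi u$ has density $\rho_0u^2$, and
\begin{equation}\label{uPu}
K(u\Pi u)=\rho_0\int(\kappa u^2+|\nabla u|^2).
\end{equation}

We now attach to every open set $A$ a reference state $\chi_A\Pi\chi_A$, of a kind used
in \cite{LLS}. Fix a smooth radial function $\zeta$, positive in $B(0,1)$ and zero
elsewhere, such that $\eta:=\zeta^2$ has integral one. Set
\begin{gather*}
\chi_A:=(1_A*\eta)^{1/2},\qquad\rho_A:=\rho_0\chi_A^2,\qquad
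E_A(x):=-\int\!\!\int_0^1\eta(z)\,z\,n_A(x-tz)\,dt\,dz,\\
w_A:=a\rho_0(\kappa\chi_A^2+|\nabla\chi_A|^2)+F(\rho_A)+4\pi|E_A|^2 ,
\end{gather*}
with $\nabla\chi_A:=0$ where $\chi_A=0$. Then $\dv E_A=\rho_A-n_A$. By the
Cauchy--Schwarz inequality,
\[
|\nabla\chi_A(x)|^2\le\int_A|\nabla\zeta(x-z)|^2\,dz .
\]
Hence all these functions are bounded independently of $A$. At distance greater than
$1$ from $\partial A$ we have $\chi_A=1_A$, $E_A=0$, and $w_A=e^a1_A$.

We say that $A$ is \emph{$\tau$-close} to a half-space $H$ in a ball $B$ if $1_A=1_H$ at
all points of $B$ whose distance from $\partial H$ exceeds $\tau$. The formulas above
give the following continuity property.
\begin{itemize}
\item[(C)] If $A_k$ is $\tau_k$-close to $H$ in $B(y,R+1)$ and $\tau_k\to0$, then
$\chi_{A_k}$, $\nabla\chi_{A_k}$, $E_{A_k}$, and $w_{A_k}$ converge to the corresponding
functions for $H$, boundedly and pointwise in $B(y,R)\setminus\partial H$.
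\end{itemize}

\begin{lemma}\label{lem reference}
Let $\Omega$ be as in Theorem \ref{thm main}, let $H:=\{x_3<0\}$, and put
\begin{equation}\label{sigma0}
\sigma_0^a:=\int_\R(w_H-e^a1_H)(0,0,t)\,dt .
\end{equation}
Then $\int w_{L\Omega}=e^a|\Omega|L^3+\sigma_0^a\cH^2(\partial\Omega)L^2+o(L^2)$.
\end{lemma}

\begin{proof}
By a partition of unity, we may work where $\Omega$ is the subgraph of a Lipschitz
function $f$. Use the coordinates
\begin{equation}\label{graph}
x=L(x',f(x'))+te_3,\qquad dx=L^2\,dx'\,dt .
\end{equation}
The function $w_{L\Omega}-e^a1_{L\Omega}$ is bounded and vanishes for $|t|>C$. If $f$ is
differentiable at $x'$ and $t\neq0$, then by (C) it converges to
$(w_{H'}-e^a1_{H'})(te_3)$, where $H':=\{z_3<\nabla f(x')\cdot z'\}$. By rotational
invariance, the integral of this limit in $t$ is $\sigma_0^a(1+|\nabla f(x')|^2)^{1/2}$.
Dominated convergence completes the proof.
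\end{proof}

A \emph{modification over $A$, supported in a compact set $Z$}, is a triple
$m=(\omega,u,E)$ with these properties:
\begin{itemize}
\item $\omega=1_Z\omega1_Z$ is a nonnegative operator with $\Tr\omega+K(\omega)<\infty$;
\item $u:\R^3\to[0,1]$ is Lipschitz, and $\omega+u^2\le1$ as operators;
\item $E\in L^2_{\rm loc}(\R^3;\R^3)$, and outside $Z$ we have $u=\chi_A$ and $E=E_A$.
\end{itemize}
It represents the state $\omega+u\Pi u$, which lies between $0$ and $1$ and has density
$\rho_m:=\rho_\omega+\rho_0u^2$. Its \emph{residual} is $\dv E-(\rho_m-n_A)$. We call $m$
\emph{screened} if the residual vanishes; in that case $\int(\rho_m-\rho_A)=0$. The
\emph{excess} of $m$ is
\[
\cG^a_A(m):=aK(\omega)+\int\Big(a\rho_0(\kappa u^2+|\nabla u|^2)+F(\rho_m)
+4\pi|E|^2-w_A\Big)dx .
\]
The integrand vanishes outside $Z$. The trivial modification $(0,\chi_A,E_A)$ is
screened and has excess zero.

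Finitely many screened modifications with disjoint supports combine into a single one:
add the operators $\omega$, the functions $u-\chi_A$, and the fields $E-E_A$. Their
excesses add. If $A$ is bounded and $m$ is screened, then $\omega+u\Pi u$ is admissible,
and so by \eqref{uPu},
\begin{equation}\label{trial}
I^a(A)\le\int w_A+\cG^a_A(m).
\end{equation}

Finally, for a modification over $\R^3$ we define the relative kinetic energy
\[
T(m):=K(\omega)+\rho_0\int\big(\kappa(u^2-1)+|\nabla u|^2\big)-k_F^2\int(\rho_m-\rho_0).
\]
Let $D:=-\Delta-k_F^2$ and $Q:=\omega+u\Pi u-\Pi$, and put
$Q^{++}:=(1-\Pi)Q(1-\Pi)$ and $Q^{--}:=\Pi Q\Pi$.

\begin{proposition}\label{prop FLLS}
The operator $(1-\Delta)^{1/2}Q(1-\Delta)^{1/2}$ is trace class, and
\begin{equation}\label{T}
T(m)=\Tr|D|^{1/2}(Q^{++}-Q^{--})|D|^{1/2}\ge c\int\Psi(\rho_m).
\end{equation}
\end{proposition}

\begin{proof}
Let $v:=u-1$ and $p:=-i\nabla$, so that $Q=\omega+v\Pi+\Pi v+v\Pi v$. An operator
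$f(x)g(p)$ with $f$ and $g$ bounded and compactly supported is trace class
\cite[Theorem 4.5]{Si}. Hence $v\Pi$ and $p_jv\Pi$ are trace class, and the first claim
follows. The trace in \eqref{T} therefore equals $\sum_j\Tr(p_jQp_j)-k_F^2\Tr Q$. Since
$\Pi$ is even in $p$, we have $\sum_j\Tr(p_jv\Pi p_j)=\kappa\rho_0\int v$. Together with
\eqref{uPu} for $v$, this gives the identity.

The inequality is \cite[Theorem 2.1]{FLLS2}. That theorem bounds the trace in \eqref{T}
from below by $c\int\Psi(\rho_0+\rho_Q)$ for every self-adjoint $Q$ such that
$0\le\Pi+Q\le1$ and $|D|^{1/2}Q^{\pm\pm}|D|^{1/2}$ are trace class.
\end{proof}

\section{Stability of the Homogeneous Gas}\label{sec stability}

\subsection{A Gradient Inequality at Positive Density}

We begin with an integral in momentum space. For $p,p'\in\R^3$, write $x:=|p|^2-1$ and
$y:=|p'|^2-1$, and set
\[
g(p):=\frac1{1+2x_+},\qquad V(p):=g(p)\,p,\qquad W(p,p'):=\frac{|x|+|y|}2 .
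\]

\begin{lemma}\label{lem integral}
For every $k\in\R^3\setminus\{0\}$,
\[
\frac3{4\pi}\int_{\R^3}\frac{|V(p)-V(p-k)|^2}{W(p,p-k)}\,dp\le\frac{32}5 .
\]
\end{lemma}

\begin{proof}
Let $p':=p-k$, $q:=|k|$, $g:=g(p)$, and $g':=g(p')$. Expanding the square gives
\[
|V(p)-V(p')|^2=gg'q^2+N,\qquad N:=(g-g')(g|p|^2-g'|p'|^2).
\]

\textbf{Step 1:} We estimate the contribution of $N$. By symmetry, assume $x\le y$. If
$y\le0$, then $N=0$. If $x\ge0$, then $g|p|^2=(1+g)/2$, so that $N=(g-g')^2/2$. Since
$g-g'=2(y-x)gg'\le4Wgg'$, we get
\[
N/W\le2gg'(g-g')\le g^3/2 .
\]
If $x<0<y$, then $N=(1-g')(1+2x-g')/2$ and $1-g'=2yg'\le4Wg'$, so that
\[
N/W\le2g'(1+2x-g')_+\le(1+2x)_+^2/2 .
\]
Thus $N/W\le\frac12(j(x)+j(y))$, where $j(x):=(1+2x)_+^2$ for $x<0$ and
$j(x):=(1+2x)^{-3}$ for $x\ge0$. In polar coordinates, the contribution of $N$ is at most
\[
\frac32\int_{-1}^\infty j(x)\sqrt{1+x}\,dx
\le\frac32\int_{-1/2}^0(1+2x)^2dx+\frac32\int_0^\infty\frac{1+x/2}{(1+2x)^3}\,dx
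=\frac{23}{32}.
\]

\textbf{Step 2:} We estimate the contribution of $gg'q^2$. After integration over the
angle about $k$, the measure $dp$ becomes $\frac\pi{2q}\,dx\,dy$ on a subset of
$\{x,y\ge-1,\ x+y\ge t\}$, where $t:=q^2/2-2$. So this contribution is at most
\[
\frac{3q}4\,(J_{++}+2J_{-+}+J_{--}),
\]
where the $J$'s are the integrals of $gg'/(|x|+|y|)$ over the parts of the latter set in
which $x$ and $y$ have the indicated signs.

Suppose first that $q\le2$. Then $J_{--}\le|t|$. Using
$\int_0^\infty\frac{dz}{(1+z)(s+z)}=\frac{\log s}{s-1}$, we find
\[
J_{++}\le\frac12\int_0^\infty\frac{\log s}{s^2-1}\,ds=\frac{\pi^2}8,\qquad
J_{-+}\le\frac12\int_0^2\frac{\log s}{s-1}\,ds=\frac{\pi^2}8 .
\]
The contribution is therefore at most $\frac{3q}4(\alpha-\frac{q^2}2)$, with
$\alpha:=2+3\pi^2/8$. The maximum of this expression is
$\frac\alpha2(2\alpha/3)^{1/2}<5.56$.

Suppose next that $q\ge2$. Then $t\ge0$, $q=2\sqrt{1+t/2}$, and $J_{--}=0$. With
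$z:=2(x+y)$ and the bound $\log(1+z)\le z/\sqrt{1+z}$,
\[
J_{++}=\int_{2t}^\infty\frac{\log(1+z)}{z(2+z)}\,dz\le2\vartheta,\qquad
\vartheta:=\arctan\frac1{\sqrt{1+2t}}\le\frac\pi4 .
\]
Since $\sin\vartheta=(2+2t)^{-1/2}$, it follows that
$\sqrt{1+t/2}\,J_{++}\le\sqrt2\,\vartheta/\sin\vartheta\le\pi/2$. Also, because
$\int_0^\infty\frac{dz}{(z+s)(z+s')}\le(ss')^{-1/2}$,
\[
J_{-+}=\int_0^1\!\int_{t+v}^\infty\frac{dy\,dv}{(1+2y)(v+y)}
\le\frac12\int_0^1\frac{dv}{\sqrt{(t+v+\frac12)(t+2v)}}\le\frac1{\sqrt{1+t/2}} .
\]
The contribution is at most $\frac32(\frac\pi2+2)<5.56$.

The lemma follows, since $5.56+\frac{23}{32}<\frac{32}5$.
\end{proof}

\begin{theorem}[Gradient Inequality]\label{thm gradient}
Every modification $m$ over $\R^3$ satisfies
\[
T(m)\ge\frac13\int_{\R^3}\Big|\nabla\sqrt{\rho_m+\tfrac45\rho_0}\,\Big|^2dx .
\]
\end{theorem}

\begin{proof}
By scaling, we may assume that $k_F=1$, so that $\rho_0=2(2\pi)^{-3}\frac{4\pi}3$. Write
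$\gamma:=\Pi+Q$, $\rho:=\rho_m$, and $T:=T(m)$. From $0\le\gamma\le1$ we get $Q^{--}\le0$
and $Q^2\le Q^{++}-Q^{--}$. Hence \eqref{T} gives the two bounds
\begin{equation}\label{two bounds}
\Tr D_+^{1/2}\gamma D_+^{1/2}\le T,\qquad
\iint|\widehat Q(p,p')|^2\,W(p,p')\,dp\,dp'=\Tr|D|^{1/2}Q^2|D|^{1/2}\le T,
\end{equation}
where $\widehat Q$ is the matrix-valued kernel of $Q$ in momentum space.

Let $\Xi\in C_c^\infty(\R^3;\R^3)$, and put $U(p):=p-V(p)$. Then
\[
-\int\Xi\cdot\nabla\rho=\Tr\big((\dv\Xi)Q\big)
=\sum_j\Tr\big(i[U_j(p),\Xi_j]Q\big)+\sum_j\Tr\big(i[V_j(p),\Xi_j]Q\big).
\]
The function $U$ vanishes in the Fermi ball, so $QU_j=\gamma U_j$. For $x\ge0$,
\[
|U|^2=\frac{4x^2(1+x)}{(1+2x)^2}\le x .
\]
By the Cauchy--Schwarz inequality and \eqref{two bounds}, the first sum is bounded in
absolute value by
\[
2\sum_j\|\gamma^{1/2}\Xi_j\|_{\rm HS}\,\|\gamma^{1/2}U_j\|_{\rm HS}
\le2\Big(\int\rho\,|\Xi|^2\Big)^{1/2}T^{1/2}.
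\]
The operator $\sum_j[V_j(p),\Xi_j]$ is Hilbert--Schmidt. Its kernel is
$(2\pi)^{-3/2}(V(p)-V(p'))\cdot\widehat\Xi(p-p')$ times the identity on $\mathbb{C}^2$.
By the Cauchy--Schwarz inequality with weight $W$, Lemma \ref{lem integral}, and
\eqref{two bounds}, the second sum is bounded by
$\big(\frac{32}5\rho_0\int|\Xi|^2\big)^{1/2}T^{1/2}$.

Since $(s+s')^2\le3s^2+\frac32s'^2$, we conclude that
\[
\Big|\int\Xi\cdot\nabla\rho\,\Big|^2\le12\,T\int\big(\rho+\tfrac45\rho_0\big)|\Xi|^2 .
\]
As $\Xi$ is arbitrary, $\int|\nabla\rho|^2/(\rho+\frac45\rho_0)\le12T$, which is the claim.
\end{proof}

\subsection{Local Stability}

The form of stability that enters the proofs is the following:
\begin{equation}\tag{S$_a$}
\cG^a_{\R^3}(m)\ge0\qquad\text{for every screened modification $m$ over }\R^3 .
\end{equation}
For a screened modification over $\R^3$ we have $\int(\rho_m-\rho_0)=0$, and so
\begin{equation}\label{G bulk}
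\cG^a_{\R^3}(m)=aT(m)+4\pi\int|E|^2
+\int\big(F(\rho_m)-F(\rho_0)-F'(\rho_0)(\rho_m-\rho_0)\big).
\end{equation}
In particular, (S$_a$) implies (S$_{a'}$) for all $a'\ge a$.

\begin{proposition}\label{prop local}
If \eqref{stable} or \eqref{criterion} holds, then {\rm(S$_a$)} holds for some $a<1$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Assume \eqref{stable}. Let $m$ be screened and supported in an open cube
of side $R$. The set $A:=(0,L)^3$ contains $(L/R)^3+O(L^2)$ disjoint translates of this
cube at distance greater than $1$ from $\partial A$. In each of them, a translate of $m$
defines a screened modification over $A$ with the same excess. By \eqref{trial} and
Lemma \ref{lem reference},
\[
I^a(A)\le\big(e^a+R^{-3}\cG^a_{\R^3}(m)\big)L^3+O(L^2).
\]
Hence $\cG^a_{\R^3}(m)\ge0$.

\textbf{Step 2:} Assume \eqref{criterion}. We claim that
\begin{equation}\label{algebra}
(s-1)\Big(\sqrt{s+\tfrac45}-\sqrt{\tfrac95}\Big)\ge\frac3{\sqrt5}X(s)
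\qquad\text{for all }s\ge0 .
\end{equation}
Put $s=t^3$. The left side equals $\sqrt5\,(t-1)^2(t^2+t+1)^2/(\sqrt{5t^3+4}+3)$, and
$3X(s)=(t-1)^2(3t^2+2t+1)$. So \eqref{algebra} reduces to
\[
(2+t)\big(\sqrt{5t^3+4}+2\big)\ge3t^2+2t+1 ,
\]
which holds because $(2+t)\sqrt{5t^3}\ge2\sqrt{10}\,t^2$.

Let $m=(\omega,u,E)$ be screened, and set
$f:=(\rho_m+\frac45\rho_0)^{1/2}-(\frac95\rho_0)^{1/2}$. This function has compact
support, and it belongs to $H^1$ by Theorem \ref{thm gradient}. By \eqref{algebra} and
that theorem,
\[
\frac3{\sqrt5}\rho_0^{3/2}\int X(\rho_m/\rho_0)\le\int(\rho_m-\rho_0)f
=-\int E\cdot\nabla f\le\|E\|_2\sqrt{3T(m)} .
\]
Then \eqref{G bulk} and \eqref{lambda} give
\[
\cG^a_{\R^3}(m)\ge aT(m)+4\pi\|E\|_2^2
-\lambda\Big(\frac5{3\rho_0}\Big)^{1/2}\|E\|_2\sqrt{T(m)} .
\]
The right side is nonnegative if $5\lambda^2/(3\rho_0)\le16\pi a$, that is, if
$\lambda^2r_s^3\le36a/5$. By \eqref{criterion}, this is true for some $a<1$.
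\end{proof}

\section{A Half-Space Problem}\label{sec half}

\subsection{Screening}

The next lemma removes a small residual. The excess charge is moved into the metal,
smeared out, and absorbed by the electrons.

\begin{lemma}[Screening]\label{lem screening}
There is a constant $C_0$ with the following property. Let $m=(\omega,u,E)$ be a
modification over an open set $A$, supported in a subset $Z$ of a closed ball of radius
$\ell$, with residual $r\in L^2$. Let $1\le b\le\ell$ and $|\xi|\le10b$. Assume that
$\chi_A=1$ in the $2b$-neighborhood of $\xi+\supp r$, and that
\[
\varepsilon:=C_0b^{-3/2}\|r\|_2\le1/2 .
\]
Then there is a screened modification $m'$ over $A$, supported in the closed
$12b$-neighborhood $Z'$ of $Z$, such that for all $\beta\in(0,1)$,
\[
\cG^a_A(m')\le\cG^a_A(m)+\beta\int_{Z'}|E|^2+C\beta^{-1}b^2\|r\|_2^2
+C\varepsilon\Big(\ell^3+\int_Z\rho_m^{4/3}\Big).
\]
\end{lemma}

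\begin{proof}
We may assume that $r\ne0$. Let $\eta_b(z):=b^{-3}\eta((z-\xi)/b)$, and define
\[
s:=r*\eta_b,\qquad G(x):=-\int\!\!\int_0^1\eta_b(z)\,z\,r(x-tz)\,dt\,dz .
\]
Then $\dv G=s-r$, $\supp G\subset Z'$, and $\|G\|_2\le11b\|r\|_2$. Moreover,
$\|s\|_\infty+\|\nabla s\|_\infty\le Cb^{-3/2}\|r\|_2$. If $C_0$ is large enough, then
$s_1:=(1-\varepsilon)s/\varepsilon$ satisfies $|s_1|+|\nabla s_1|\le\rho_0/2$.

We build a state with density $\rho_A+s_1$. Let $\Pi_2$ be the Fermi sea of density
$2\rho_0$, and set
\begin{gather*}
\vartheta:=\tfrac\pi2\big(1-\dist(\cdot,\supp s)\big)_+,\qquad
g:=\Big(\frac12+\frac{s_1}{2\rho_0}\Big)^{1/2}\sin\vartheta,\\
\omega_1:=g\Pi_2g,\qquad u_1:=\chi_A\cos\vartheta .
\end{gather*}
Then $\omega_1+u_1^2\le g^2+\cos^2\vartheta\le1$. Since $\chi_A=1$ where $\vartheta\ne0$,
and $\sin\vartheta=1$ on $\supp s$, we have $\rho_{\omega_1}+\rho_0u_1^2=\rho_A+s_1$. The
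functions $g$ and $u_1$ have Lipschitz constants at most $C$. By \eqref{uPu} for $\Pi_2$,
\[
K(\omega_1)+\int_{Z'}(u_1^2+|\nabla u_1|^2)\le C\ell^3 .
\]
Now define
\[
m':=\Big((1-\varepsilon)\omega+\varepsilon\omega_1,\
\big((1-\varepsilon)u^2+\varepsilon u_1^2\big)^{1/2},\
(1-\varepsilon)(E+G)+\varepsilon E_A\Big).
\]
This is a modification supported in $Z'$, with density
$\rho_{m'}=(1-\varepsilon)\rho_m+\varepsilon(\rho_A+s_1)$. It is screened, because
$\varepsilon s_1=(1-\varepsilon)s$.

The kinetic terms are nonnegative and convex in $(\omega,u^2)$, so they increase by at
most $C\varepsilon\ell^3$. By convexity, the field term over $Z'$ is at most
$4\pi\int_{Z'}|E+G|^2+C\varepsilon\ell^3$, and
\[
4\pi|E+G|^2\le(4\pi+\beta)|E|^2+C\beta^{-1}|G|^2 .
\]
Finally, $|F(\rho_{m'})-F(\rho_m)|\le C\varepsilon(1+\rho_m^{4/3})$ by \eqref{F}. Adding
these estimates proves the lemma.
\end{proof}

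\subsection{The Cell Formula}

In this subsection $a=1$ and $H:=\{x_3<0\}$. Let $P_R:=(-R/2,R/2)^2$, and define
\begin{equation}\label{sigma1}
\sigma_1:=\inf\big\{R^{-2}\cG_H(m):\ R>0,\ m\text{ screened and supported in }
P_R\times\R\big\}.
\end{equation}
Clearly $\sigma_1\in[-\infty,0]$. We will see in Section \ref{sec limit} that $\sigma_1$
is finite. All our definitions are invariant under rigid motions, so the next two
lemmas apply to every half-space.

\begin{lemma}\label{lem disc}
Assume that $\sigma_1>-\infty$, and let $\beta>0$. If $\ell$ is large enough, then every
screened modification $m$ over $H$ supported in $O\times\R$, where $O$ is a closed disc
of radius at most $2\ell$, satisfies
\[
\cG_H(m)\ge\sigma_1|O|-\beta\ell^2 .
\]
\end{lemma}

\begin{proof}
Fix a screened $m_0$, supported in $P_R\times\R$, with
$\cG_H(m_0)\le(\sigma_1+\beta/50)R^2$. Let $\ell\ge R$. Take a square concentric with $O$
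whose side $NR$, with $N\in\mathbb{N}$, lies in $[5\ell,6\ell]$, and divide it into $N^2$
squares of side $R$. Put a translate of $m_0$ over each small square that does not meet
$O$. The total area $M$ of these squares satisfies $0\le N^2R^2-M\le|O|+CR\ell$.
Combining the translates with $m$ and using \eqref{sigma1}, we obtain
\[
\sigma_1N^2R^2\le\cG_H(m)+(\sigma_1+\beta/50)M .
\]
Hence $\cG_H(m)\ge\sigma_1(|O|+CR\ell)-\frac{36}{50}\beta\ell^2$, and the claim follows
for large $\ell$.
\end{proof}

\begin{lemma}\label{lem transfer}
Let $m$ be a screened modification over $H$, supported in $P_R\times[-b,b]$, with
$1\le b\le R$. For every $\delta>0$ there is $\tau>0$ with the following property. If $A$
is $\tau$-close to $H$ in $B(0,50R)$, then there is a screened modification $m'$ over
$A$, supported in $P_{R+30b}\times[-15b,15b]$, with $\cG_A(m')\le\cG_H(m)+\delta$.
\end{lemma}

\begin{proof}
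Write $m=(\omega,u,E)$, and let $Z$ be its support. Put $\theta:=(1-\dist(\cdot,Z))_+$ and
\[
m_A:=\big(\omega,\ \theta u+(1-\theta)\chi_A,\ \theta E+(1-\theta)E_A\big).
\]
This is a modification over $A$, supported in $\supp\theta$. Its residual is
\[
\theta(\rho_m-n_H)+(1-\theta)(\rho_A-n_A)+\nabla\theta\cdot(E_H-E_A)-(\rho_{m_A}-n_A).
\]
By (C), as $\tau\to0$ the residual tends to zero in $L^2$ and
$\cG_A(m_A)\to\cG_H(m)$. Apply Lemma \ref{lem screening} with $\ell:=3R$ and
$\xi:=-10be_3$, choosing first $\beta$ and then $\tau$ small.
\end{proof}

\section{Properties of Almost Minimizers}\label{sec minimizers}

Throughout this section $A:=L\Omega$, $d:=\dist(\cdot,\partial A)$, and $\gamma$ is an
admissible state with density $\rho$ and field $E$. We measure its deviation from the
background by
\[
h:=|E|^2+S(\rho,n_A)+1_{\{d\le2\}} .
\]
Since $\Omega$ is Lipschitz, $|\{d\le t\}|\le CL^2t$ for $0<t\le L$. We also have
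$cL^2\le\int h<\infty$ for $L\ge1$. For a Lipschitz function $\varphi:\R^3\to[0,1]$, the
localized excess energy is
\[
\cL(\varphi):=aK(\varphi\gamma\varphi)+\int\varphi^2\big(F(\rho)+4\pi|E|^2-w_A\big)dx .
\]
Below, $0<\beta<1/10$, and $\ell_0(\beta)$ denotes a large number that may increase from
line to line. The constants $C$ do not depend on $\beta$, $\ell$, $L$, or $\gamma$.

A \emph{cell} with center $y$ and parameters $(\ell,b)$ is a Lipschitz function
$\varphi\ge0$ such that
\[
\supp\varphi\subset\overline B(y,\ell),\qquad\varphi^2\le1-\beta,\qquad
|\nabla\varphi|\le3/b,\qquad\ell^{9/10}\le b\le\ell^{19/20}.
\]
Its error is
\[
\cR(\varphi):=\int\big(\beta\varphi^2+\varphi^2(1-\varphi^2)
+\beta^{-1}b^2\varphi^2|\nabla\varphi|^2\big)h\,dx+\beta^{-1}\ell^{3/2}.
\]

\begin{lemma}\label{lem cell}
Let $\varphi$ be a cell with $\ell\ge\ell_0(\beta)$.
\begin{itemize}
\item[(i)] We have $\cL(\varphi)\ge-C\ell^3-C\cR(\varphi)$.
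\item[(ii)] If {\rm(S$_a$)} holds and $\supp\varphi\subset A\cap\{d>1\}$, then
$\cL(\varphi)\ge-C\cR(\varphi)$.
\item[(iii)] There is $\tau=\tau(\ell)\in(0,1)$ with the following property. If
$\supp\varphi\subset\{d\le2b\}$ and $A$ is $\tau$-close to a half-space $H$ in
$B(y,3\ell)$, then there is a screened modification $m'$ over $H$, supported in the
closed $12b$-neighborhood of $\supp\varphi$, such that
\[
\cL(\varphi)\ge\cG_H^a(m')-C\cR(\varphi)-C\beta\ell^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We have
\[
\varphi^2F(\rho)\ge-\Lambda(\varphi^2\rho)^{4/3}-\Lambda\varphi^2(1-\varphi^2)\rho^{4/3}.
\]
Item (i) follows from \eqref{LT}, \eqref{Srho}, and the boundedness of $w_A$.

Put $h_\varphi:=\int\varphi^2h$. If $h_\varphi>\ell^3/\beta$, then
$\ell^3\le\cR(\varphi)$, and (i) gives (ii) and (iii) with $m'$ trivial. From now on we
assume that $h_\varphi\le\ell^3/\beta$.

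\textbf{Step 2:} We turn the cell into a modification. Let $M:=\R^3$ in case (ii) and
$M:=H$ in case (iii). In case (ii), $n_M=n_A$ and $w_M=w_A$ on $\supp\varphi$. In case
(iii), by (C), we can choose $\tau$ so that
\[
\int_{B(y,\ell)}|w_M-w_A|\le1,\qquad\int_{B(y,\ell)}|n_M-n_A|^2\le\ell^{-3}.
\]
In both cases,
\begin{equation}\label{model}
S(\rho,\rho_M)+|E_M|^2\le Ch\qquad\text{on }\supp\varphi .
\end{equation}
Indeed, at distance greater than $1$ from $\partial M$ we have $\rho_M=n_A$ and $E_M=0$.
At the other points $d\le2$, so that $h\ge1$ and \eqref{Srho} applies.

With $\psi:=(1-\varphi^2)^{1/2}$, define
\[
m:=\big(\varphi\gamma\varphi,\ \psi\chi_M,\ \varphi^2E+\psi^2E_M\big).
\]
This is a modification over $M$, supported in $\supp\varphi$, with density
$\rho_m=\varphi^2\rho+\psi^2\rho_M$ and residual
\[
r=\nabla(\varphi^2)\cdot(E-E_M)+\varphi^2(n_M-n_A).
\]
By \eqref{model},
\begin{equation}\label{residual}
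\|r\|_2^2\le C\int\varphi^2|\nabla\varphi|^2h+C\ell^{-3}
\le Cb^{-2}h_\varphi+C\ell^{-3}.
\end{equation}
Since $\psi^2\ge\beta$,
\[
|\nabla(\psi\chi_M)|^2\le\psi^2|\nabla\chi_M|^2+\beta^{-1}|\nabla\varphi|^2
+2|\nabla\varphi||\nabla\chi_M| .
\]
The last two terms have integral at most
$C\beta^{-1}\ell^3b^{-2}+C\ell^2b^{-1}\le C\beta^{-1}\ell^{3/2}$. Using \eqref{jensen},
\eqref{model}, and the convexity of $|\cdot|^2$, we obtain
\begin{equation}\label{cell to mod}
\cG^a_M(m)\le\cL(\varphi)+C\cR(\varphi).
\end{equation}

\textbf{Step 3:} We screen $m$. In case (ii), take $\xi:=0$. In case (iii),
$\supp\varphi$ lies within distance $3b$ of $\partial H$, and we take $\xi$ to be $10b$
times the inner unit normal of $H$. By \eqref{residual} and $b\ge\ell^{9/10}$, the number
$\varepsilon$ in Lemma \ref{lem screening} satisfies
\[
\varepsilon\le C\ell^{-9/4}h_\varphi^{1/2}+C\ell^{-2}\le\beta
\qquad\text{for }\ell\ge\ell_0(\beta).
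\]
So the lemma applies. Since $\int_{\supp\varphi}\rho_m^{4/3}\le C(\ell^3+h_\varphi)$, the
last error term in it is at most
\[
C\varepsilon(\ell^3+h_\varphi)\le C\big(\ell^{3/4}h_\varphi^{1/2}+\ell+\beta h_\varphi\big)
\le C\big(\beta h_\varphi+\beta^{-1}\ell^{3/2}\big).
\]
The term $\beta^{-1}b^2\|r\|_2^2$ is at most $C\cR(\varphi)$ by \eqref{residual}. The
remaining error term is at most $\beta h_\varphi+\beta\int_{Z'}|E_M|^2$, and
$\int_{Z'}|E_M|^2$ is zero in case (ii) and at most $C\ell^2$ in case (iii). Together with
\eqref{cell to mod}, this proves (iii). It also proves (ii), because
$\cG^a_{\R^3}(m')\ge0$ by (S$_a$).
\end{proof}

We now show that only the cells along the boundary matter. Let $Y:=\{d\le2\ell\}$.

\begin{proposition}[Localization]\label{prop localization}
Assume {\rm(S$_a$)}. Let $\ell\ge\ell_0(\beta)$ and $L\ge\ell/\beta$. Then there are a
number $b$ and, for a.e.\ $y\in Y$, a cell $\varphi_y^0$ with center $y$, parameters
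$(\ell,b)$, and support in $\{d\le2b\}$, such that
\begin{gather}
\cE^a_A(\gamma)-\int w_A\ge\int_Y\cL(\varphi^0_y)\,d\mu(y)-C\beta\int h,\label{loc}\\
\int_Y\big(\cR(\varphi^0_y)+\beta\ell^2\big)\,d\mu(y)\le C\beta\int h .\label{loc error}
\end{gather}
Here $d\mu=c_\beta\ell^{-3}dy$ on $Y$, where $c_\beta|B(0,1)|\le1+C\beta$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We separate the boundary layer from the bulk and the vacuum. The
interval $[\ell^{9/10},\ell^{19/20}]$ contains at least $\frac1{20}\log_2\ell$ numbers
$b=2^j\ell^{9/10}$ with $j\in\mathbb{Z}$, and the shells $\Sigma:=\{b\le d<2b\}$ are
disjoint. For $\ell\ge\ell_0(\beta)$ we can therefore choose $b$ so that
\begin{equation}\label{shell}
\int_\Sigma h\le\beta^2\int h .
\end{equation}
Let $\vartheta:=\frac\pi2\min\{1,(d/b-1)_+\}$, and set
\[
\theta_0:=\cos\vartheta,\qquad\theta_-:=1_A\sin\vartheta,\qquad
\theta_+:=1_{A^c}\sin\vartheta .
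\]
Their squares add up to $1$, and their gradients are at most $2b^{-1}1_\Sigma$.

\textbf{Step 2:} We construct a partition of unity as in \cite{SS}. Let
$\ell_y:=\max\{\ell,\beta d(y)\}$, which is $\beta$-Lipschitz in $y$, and let
$f(z):=\min\{1,(1-|z|)_+/\beta\}$. For a.e.\ $y$, define $\varphi_y\ge0$ by
\[
\varphi_y(x)^2:=(1-2\beta)\,f(z)^2\,(1+z\cdot\nabla\ell_y),\qquad z:=\frac{x-y}{\ell_y}.
\]
Put $d\mu:=c_\beta\ell_y^{-3}dy$, where $c_\beta^{-1}:=(1-2\beta)\int f^2$.

Fix $x$. By the contraction principle, the equation $y=x-\ell_yz$ has exactly one
solution $y$ for each $z\in B(0,1)$. The map $y\mapsto z$ has Jacobian
$\ell_y^{-3}(1+z\cdot\nabla\ell_y)$ in absolute value. Changing variables, we find
\begin{equation}\label{partition}
\int\varphi_y^2\,d\mu=1,\qquad\int\varphi_y^2(1-\varphi_y^2)\,d\mu\le C\beta,\qquad
\int|\nabla\varphi_y(x)|^2d\mu\le\frac C{\beta^2\ell_x^2}.
\end{equation}
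For the second bound, note that $1-\varphi_y^2\le3\beta$ when $|z|\le1-\beta$. For the
third, note that $|\nabla\varphi_y|\le C/(\beta\ell_y)$, and that $\ell_y$ is comparable
to $\ell_x$ when $|z|\le1$. We also have $\varphi_y^2\le1-\beta$. A dyadic decomposition
in $d$ gives
\begin{equation}\label{whitney}
\int_{A\cup Y}\ell_y^{-k}\,dy\le C\beta^{-1}L^2\ell^{1-k}\qquad\text{for }k=3/2\text{ and }k=2 .
\end{equation}

Put $\varphi_y^0:=\theta_0\varphi_y$ and $\varphi_y^-:=\theta_-\varphi_y$. If $y\in Y$,
then $\ell_y=\ell$, and we set $b_y:=b$. If $y\notin Y$, then $\overline B(y,\ell_y)$ does
not meet $\{d\le2b\}$, so $\varphi_y^0=0$ and $\theta_-$ is constant on this ball; we set
$b_y:=\ell_y^{9/10}$. For $\ell\ge\ell_0(\beta)$, both $\varphi_y^0$ and $\varphi_y^-$ are
cells with parameters $(\ell_y,b_y)$. They vanish unless $y\in A\cup Y$.

\textbf{Step 3:} We add up the errors. For $\varphi\in\{\varphi_y^0,\varphi_y^-\}$,
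\begin{align*}
\varphi^2(1-\varphi^2)&\le\varphi_y^21_\Sigma+\varphi_y^2(1-\varphi_y^2),\\
\beta^{-1}b_y^2\varphi^2|\nabla\varphi|^2
&\le C\varphi_y^2\big(\beta^{-1}1_\Sigma+\beta^{-3}\ell^{-1/10}\big).
\end{align*}
By \eqref{shell}, \eqref{partition}, and \eqref{whitney}, for $\ell\ge\ell_0(\beta)$,
\begin{equation}\label{all errors}
\int_{A\cup Y}\big(\cR(\varphi_y^0)+\cR(\varphi_y^-)\big)d\mu
\le C\beta\int h+C\beta^{-2}\ell^{-1/2}L^2\le C\beta\int h .
\end{equation}
Since $\mu(Y)\le CL^2\ell^{-2}$, this proves \eqref{loc error}.

Apply \eqref{IMS} first with $\theta_0,\theta_-,\theta_+$ and then with $\varphi_y$. The
total localization error is at most
\[
Cb^{-2}\int_\Sigma\rho+C\beta^{-2}\int_{A\cup Y}\frac{\rho(x)}{\ell_x^2}\,dx .
\]
By \eqref{Srho}, \eqref{whitney}, and $|\Sigma|\le CL^2b$, this is at most $\beta\int h$
for $\ell\ge\ell_0(\beta)$. Hence
\[
\cE^a_A(\gamma)-\int w_A\ge\int_Y\cL(\varphi_y^0)\,d\mu
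+\int_{A\cup Y}\cL(\varphi_y^-)\,d\mu+\cL(\theta_+)-\beta\int h .
\]
The second term on the right is at least $-C\beta\int h$, by Lemma \ref{lem cell}(ii) and
\eqref{all errors}.

\textbf{Step 4:} It remains to estimate $\cL(\theta_+)$. On $\supp\theta_+$ we have
$w_A=0$ and $\rho^{4/3}\le h$. Use \eqref{LT} and
$ac\rho^{5/3}-\Lambda\rho^{4/3}\ge-C\rho$ where $\theta_+=1$, and use
$F(\rho)\ge-\Lambda h$ in $\Sigma\setminus A$. This gives
\[
\cL(\theta_+)\ge-C\int\theta_+^2\rho-C\int_\Sigma h .
\]
The function $1-\theta_+^2$ has compact support and $\int(\rho-n_A)=0$. Therefore
\[
\int\theta_+^2\rho=-\int(1-\theta_+^2)(\rho-n_A)=-\int\nabla(\theta_+^2)\cdot E
\le Cb^{-1/2}L\|E\|_2\le\beta\int h .
\]
Together with \eqref{shell}, this proves \eqref{loc}.
\end{proof}

\begin{theorem}[A Priori Estimate]\label{thm apriori}
Let $0<a<a'\le1$, and assume {\rm(S$_a$)}. Then for all large $L$ and all admissible
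$\gamma$,
\[
\cE_A^{a'}(\gamma)-e^{a'}|A|\ge c\int h-CL^2 .
\]
\end{theorem}

\begin{proof}
Put $U:=A\cap\{d>2\}$, $\cX:=\cE_A^{a'}(\gamma)-e^{a'}|A|$, and
\[
\cP:=\int_U\Psi(\rho)+\int_{U^c}\rho^{5/3},\qquad\Theta:=L^2+L\|E\|_2 .
\]

\textbf{Step 1:} Let $g:=1_A\min\{1,(d-2)_+\}$. By neutrality,
\[
\int_{U^c}\rho\le\int(1-g)\rho=\int(1-g)n_A+\int\nabla g\cdot E\le C\Theta .
\]
By neutrality again, $|\int_U(\rho-\rho_0)|\le C\Theta$. With \eqref{SPsi} and
$\rho^{4/3}\le\rho+\rho^{5/3}$, it follows that
\begin{equation}\label{step1}
\int h\le C(\|E\|_2^2+\cP+L^2),\qquad\int F(\rho)-F(\rho_0)|A|\ge-C(\cP+\Theta).
\end{equation}

\textbf{Step 2:} We claim that
\begin{equation}\label{step2}
K(\gamma)-\kappa\rho_0|A|\ge c\cP-C\Theta .
\end{equation}
Let $\vartheta:=\frac\pi21_A\min\{1,(d-1)_+\}$, $\theta:=\sin\vartheta$, and
$\theta':=\cos\vartheta$. By \eqref{IMS} and Step 1,
\[
K(\gamma)\ge K(\theta\gamma\theta)+K(\theta'\gamma\theta')-C\Theta .
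\]
Apply Proposition \ref{prop FLLS} to the modification $(\theta\gamma\theta,\theta',0)$ over
$\R^3$. Since $|\int\theta^2(\rho-\rho_0)|\le C\Theta$ by Step 1, we get
\[
K(\theta\gamma\theta)\ge\kappa\rho_0|A|+c\int\Psi(\theta^2\rho+\theta'^2\rho_0)-C\Theta .
\]
By \eqref{LT}, $K(\theta'\gamma\theta')\ge c\int(\theta'^2\rho)^{5/3}$. We have $\theta=1$
in $U$ and $\theta'=1$ outside $A$. In $A\setminus U$, which has measure at most $CL^2$,
one of $\theta^2$ and $\theta'^2$ is at least $1/2$, so that
\[
\Psi(\theta^2\rho+\theta'^2\rho_0)+(\theta'^2\rho)^{5/3}\ge c\rho^{5/3}-C .
\]
This proves \eqref{step2}.

\textbf{Step 3:} By \eqref{step1} and \eqref{step2},
\begin{equation}\label{first}
\cX\ge4\pi\|E\|_2^2-C(\cP+\Theta)\ge\|E\|_2^2-C\cP-CL^2 .
\end{equation}
On the other hand, take $\ell:=\ell_0(\beta)$ in Proposition \ref{prop localization}. By
Lemma \ref{lem cell}(i) and Lemma \ref{lem reference},
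\[
\cE_A^a(\gamma)-e^a|A|\ge-C\ell L^2-C\beta\int h .
\]
Add $a'-a$ times \eqref{step2}, and use \eqref{step1} and
$\Theta\le\beta\|E\|_2^2+2\beta^{-1}L^2$. We obtain
\begin{equation}\label{second}
\cX\ge c\cP-C\beta(\|E\|_2^2+\cP)-C_\beta L^2 ,
\end{equation}
where only $C_\beta$ depends on $\beta$. Now add a small multiple of \eqref{first} to
\eqref{second}, and then fix $\beta$ small. This gives
$\cX\ge c(\|E\|_2^2+\cP)-CL^2$, and the theorem follows from \eqref{step1}.
\end{proof}

\section{The Second-Order Limit}\label{sec limit}

We return to the kinetic coefficient $1$ and set
\[
I^{(2)}_L:=\frac1{L^2}\Big(I(L\Omega)-\int w_{L\Omega}\Big).
\]
By \eqref{trial}, $I^{(2)}_L\le0$. In view of Lemma \ref{lem reference}, expansion
\eqref{expansion} amounts to the statement that
$I_L^{(2)}\to\sigma_1\cH^2(\partial\Omega)$, with $\sigma_1$ finite.

\begin{theorem}[Upper Bound]\label{thm upper}
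Let $\Omega$ be as in Theorem \ref{thm main}, and assume \eqref{F}. Then
\[
\limsup_{L\to\infty}I_L^{(2)}\le\sigma_1\cH^2(\partial\Omega).
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma_1<0$. Fix $\sigma'\in(\sigma_1,0)$, and take a screened
modification $m$ over $H$, supported in $P_R\times[-b,b]$ with $b\ge1$, such that
$\cG_H(m)<\sigma'R^2$. Replacing $m$ by a large square array of its translates increases
$R$ and leaves $b$ and $R^{-2}\cG_H(m)$ unchanged. So we may assume that $b\le R$ and
\[
\cG_H(m)<\sigma'R_1^2,\qquad R_1:=R+30b .
\]
Let $\tau$ be given by Lemma \ref{lem transfer} with $\delta:=\sigma'R_1^2-\cG_H(m)$.

Fix $\beta>0$. By the theorems of Rademacher, Egorov, and Lusin, there are finitely many
disjoint compact sets $K_i\subset\partial\Omega$ of small diameter, and unit vectors
$\nu_i$, with the following properties:
\begin{itemize}
\item for all large $L$ and all $z\in LK_i$, the set $L\Omega$ is $\tau$-close to
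$\{x:(x-z)\cdot\nu_i<0\}$ in $B(z,50R)$;
\item the orthogonal projection $\pi_i$ onto $\nu_i^\perp$ is injective on $K_i$, and
$\sum_i|\pi_iK_i|\ge(1-\beta)\cH^2(\partial\Omega)$.
\end{itemize}
Indeed, it suffices to take a compact set of almost full measure on which
$\partial\Omega$ is uniformly differentiable with continuous normal, and to split it
into small pieces.

By averaging over translations, we find a square lattice of spacing $R_1$ in
$\nu_i^\perp$ that has at least $L^2|\pi_iK_i|/R_1^2$ points in $\pi_i(LK_i)$. At the point
of $LK_i$ above each of them, Lemma \ref{lem transfer} provides a screened modification
over $L\Omega$ with excess at most $\sigma'R_1^2$. For fixed $i$, the supports lie over
disjoint open squares. For different $i$, they are disjoint when $L$ is large, since the
sets $K_i$ are at positive distance from each other. By \eqref{trial},
\[
I_L^{(2)}\le\sigma'(1-\beta)\cH^2(\partial\Omega)\qquad\text{for all large }L .
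\]
Let $\beta\to0$ and $\sigma'\to\sigma_1$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm lower}
Under the hypotheses of Theorem \ref{thm main}, $\sigma_1$ is finite and
\[
\liminf_{L\to\infty}I_L^{(2)}\ge\sigma_1\cH^2(\partial\Omega).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop local}, (S$_a$) holds for some $a<1$, and therefore (S$_1$)
holds as well. By Theorem \ref{thm apriori} with $a'=1$ and Lemma \ref{lem reference},
$I_L^{(2)}\ge-C$. Hence $\sigma_1$ is finite by Theorem \ref{thm upper}.

Let $A:=L\Omega$, and let $\gamma$ be admissible with $\cE_A(\gamma)\le I(A)+1$. Since
$I_L^{(2)}\le0$, Theorem \ref{thm apriori} gives
\begin{equation}\label{h bound}
\int h\le CL^2 .
\end{equation}
Fix $\beta$, and then fix $\ell\ge\ell_0(\beta)$ so large that Lemma \ref{lem disc} applies
and $28\ell^{19/20}\le\beta\ell$. Apply Proposition \ref{prop localization} with kinetic
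coefficient $1$.

Call $y\in Y$ \emph{good} if $A$ is $\tau(\ell)$-close to some half-space $H$ in
$B(y,3\ell)$, and \emph{bad} otherwise. In the coordinates \eqref{graph}, the points of
$Y$ have $|t|\le C\ell$. If $f$ is differentiable at $x'$, then the point with coordinates
$(x',t)$ is good for all large $L$. By dominated convergence, the set of bad points has
measure $o(L^2)$. For bad $y$ we use Lemma \ref{lem cell}(i).

Let $y$ be good, and let $m'$ be given by Lemma \ref{lem cell}(iii). Its support lies in
$\overline B(y,\ell+12b)$ and within distance $15b$ of $\partial H$. So its projection onto
$\partial H$ is contained in the disc $O:=\partial H\cap\overline B(y,\ell+27b)$. Every
line normal to $\partial H$ through a point of $O$ meets $\partial A$ within distance $1$
of $\partial H$. Since projections do not increase area,
\[
|O|\le\cH^2\big(\partial A\cap\overline B(y,(1+\beta)\ell)\big).
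\]
By Lemma \ref{lem disc} and $\sigma_1\le0$,
\[
\cL(\varphi_y^0)\ge\sigma_1\cH^2\big(\partial A\cap\overline B(y,(1+\beta)\ell)\big)
-C\cR(\varphi_y^0)-C\beta\ell^2 .
\]
By Fubini's theorem,
\[
\int_Y\cH^2\big(\partial A\cap\overline B(y,(1+\beta)\ell)\big)\,d\mu(y)
\le(1+C\beta)\cH^2(\partial A).
\]
Inserting these bounds into \eqref{loc}, and using \eqref{loc error} and \eqref{h bound},
we arrive at
\[
\liminf_{L\to\infty}I_L^{(2)}\ge\sigma_1(1+C\beta)\cH^2(\partial\Omega)-C\beta .
\]
Let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Expansion \eqref{expansion}, with $\sigma=\sigma_0+\sigma_1$, follows from Lemma
\ref{lem reference} and Theorems \ref{thm upper} and \ref{thm lower}. The bounds for
$\gamma_L$ then follow from Theorem \ref{thm apriori} with $a'=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm metals}]
By Proposition \ref{prop local}, \eqref{criterion} implies (S$_a$) for some $a<1$. Theorem
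\ref{thm apriori}, with $\Omega=(0,1)^3$ and $a'\in(a,1)$, gives
$I^{a'}((0,L)^3)\ge e^{a'}L^3-CL^2$. Hence \eqref{stable} holds.

It remains to check \eqref{criterion} in the three cases. In general
$\lambda\le\Lambda\rho_0^{1/3}$, so $\lambda^2r_s^3\to0$ as $r_s\to0$. For $F=F_{\rm x}$,
\[
\lambda=\tfrac32(3\rho_0/\pi)^{1/3}<0.9164/r_s ,
\]
and $0.9164^2\cdot8.5<7.14<36/5$.

For the correlation term, put $s=t^3$ and $\alpha:=7.8$. Then
$F_{\rm c}(s\rho_0)=-0.88\rho_0\Phi(s)$, where $\Phi(s):=t^4/(r_s+\alpha t)$. A direct
computation gives
\[
\frac{r_s\,X(s)}{(r_s+\alpha)^2}-\big(\Phi(s)-\Phi(1)-\Phi'(1)(s-1)\big)
=\frac{\alpha r_s\,t^3(t-1)^2}{(r_s+\alpha)^2(r_s+\alpha t)}\ge0 .
\]
So for $F=F_{\rm x}+F_{\rm c}$,
\[
\lambda r_s^{3/2}\le0.9164\,r_s^{1/2}+\frac{0.88\,r_s^{5/2}}{(r_s+7.8)^2}.
\]
The right side is increasing in $r_s$. At $r_s=6$ it is less than $2.66$, and
$2.66^2<36/5$.
\end{proof}

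\end{document}
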